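# Buckling and post-buckling of a compressed elastic half-space coated by multiple layers

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the wrinkling of an incompressible hyperelastic half-space that carries several layers and is compressed uniaxially. For two layers, computations have revealed up to three stretch maxima and several transitions between super-critical and sub-critical buckling. It is proved here that both numbers become unbounded as layers are added, and that the critical modes can be prescribed. Given any $n$ wavenumbers, we construct a coating of $2n-1$ layers that buckles first at exactly these wavenumbers. With further layers, and provided that no two of the wavenumbers are in the ratio $1:2$, each mode can be made super-critical or sub-critical at will. We also construct, for every odd $N\ge3$, an $N$-layer coating whose bifurcation changes type at least $N-1$ times as the top layer is stiffened. All layers can be arbitrarily stiffer than the half-space, so a stiff coating does not guarantee super-critical buckling. The results are analytical and hold for a general strain-energy function.

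## 1. Introduction

Wrinkling of a compressed elastic surface has been studied since Biot (1963) found that a neo-Hookean half-space loses stability at the stretch $0.54$, for all wavelengths at once. A stiff coating selects one wavelength, and the resulting patterns are used in surface engineering and metrology (Bowden et al., 1998; Stafford et al., 2004). Linear analyses are available for graded materials (Lee et al., 2008; Liu et al., 2024) and for several layers (Jia et al., 2012; Lejeune et al., 2016). In the latter case the preferred mode may switch from one wavelength to another.

Whether regular wrinkles can be observed depends on the sign of the nonlinear coefficient $c_1$ in the amplitude equation. For one neo-Hookean layer, Cai and Fu (1999) found that buckling is super-critical when the substrate-to-layer modulus ratio is below $0.57$. Shen et al. (2024) extended this threshold to differential growth. Deng et al. (2026) computed the cubic and quintic coefficients for a film on an exponentially graded substrate.

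The closest work to ours is that of Zhou et al. (2021), who mapped the sign of $c_1$ numerically for two layers and three thickness ratios. They found up to three stretch maxima, two mode switches, and repeated changes of type as the top modulus is varied. Their maps agree with the expectation that very stiff layers buckle super-critically, and they left open how many maxima may occur for other parameters.

In this paper we allow any number of layers and solve the inverse problem, in which the buckling behaviour is specified and the coating is sought. We prove the following.

(i) Any $n$ wavenumbers are exactly the critical wavenumbers of some coating with $2n-1$ layers. For neo-Hookean materials, linear growth of the number of layers is unavoidable.

(ii) If no two of the wavenumbers are in the ratio $1:2$, the sign of $c_1$ can also be prescribed for each of them.

(iii) With $2n-1$ layers, stiffening the top layer alone can produce $n-1$ mode switches and at least $2n-2$ changes of type.

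As far as we know, none of these statements has been obtained before. We use the customary weakly nonlinear definition of the type of a bifurcation. All statements about the bifurcation curve and about $c_1$ are proved for the exact equations of plane-strain elasticity, without a plate approximation or numerical input.

Several ingredients are borrowed. The stream function in mixed coordinates follows Ben Amar and Ciarletta (2010), and the energy expansion follows Koiter (1945). The coating is assembled from sandwich elements of the kind described by Allen (1969). Its parameters come from a rational interpolation of the square root, in the manner of Newman (1964) and Ingerman et al. (2000). The destabilizing effect of mode interaction is known for sandwich struts (Hunt et al., 1988), pre-stressed plates (Fu, 1995) and nearly homogeneous coated half-spaces (Fu and Ciarletta, 2015).

The paper is organized as follows. Section 2 formulates the problem. Section 3 contains the linear analysis and the proof of (i). In Section 4 we obtain an explicit asymptotic formula for $c_1$ and deduce (ii) and (iii). Section 5 summarizes the results and their limitations.

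## 2. Governing equations

We consider plane-strain deformations of a half-space with perfectly bonded layers and a traction-free surface. Each component is incompressible and has strain energy
$$W=\mu f(I_1),\qquad I_1=\operatorname{tr}(\boldsymbol F\boldsymbol F^{\rm T}).$$
Here $f$ is any smooth function with $f'(3)=1/2$, common to all components, so the neo-Hookean and Gent models are included. The shear modulus $\mu$ is constant in each layer and is scaled to unity in the half-space.

A uniaxial compression with stretch $\lambda\le1$ produces a homogeneous configuration $B_{\rm e}$, and we write $\tau=1-\lambda^4$. In $B_{\rm e}$, let $X$ be the coordinate along the surface and $z$ the depth. The coating occupies $0<z<d$. Compression changes all thicknesses by the same factor, and the equations contain no intrinsic length. We therefore hold the thicknesses in $B_{\rm e}$ fixed, which amounts to plotting $\lambda$ against wavenumber times thickness.

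A small perturbation, periodic in $X$ and decaying with depth, moves the particle at $(X,z)$ to $(x,y)$. Incompressibility means that the form $y\,{\rm d}x+X\,{\rm d}z$ is closed. Taking $x$ and $z$ as independent variables, we thus have
$$X=x+\psi_z,\qquad y=z+\psi_x, \tag{2.1}$$
where $\psi$ is periodic in $x$. Perfect bonding requires $\psi$ and its first derivatives to be continuous.

With $a=\psi_{xx}$, $b=\psi_{xz}$ and $c=\psi_{zz}$, it follows that ${\rm d}X\,{\rm d}z=(1+b)\,{\rm d}x\,{\rm d}z$ and
$$\frac{\partial(x,y)}{\partial(X,z)}=\frac1{1+b}\begin{pmatrix}1&-c\\ a&(1+b)^2-ac\end{pmatrix}.$$
Let $\bar I_1$ be the value of $I_1$ in $B_{\rm e}$. The quantity $\jmath=\lambda^2(I_1-\bar I_1)$ satisfies
$$(1+b)\jmath=\frac{(1+a^2)(1-\tau+c^2)}{1+b}+(1+b)^3-(1+b)(2ac+2-\tau). \tag{2.2}$$
Apart from the positive factor $\lambda^{-2}f'(\bar I_1)$, the energy increment per unit length is
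$$\int_0^\infty\mu\langle w\rangle\,{\rm d}z,\qquad w=(1+b)(\jmath+\vartheta\jmath^2+\cdots), \tag{2.3}$$
where $\langle\cdot\rangle$ is the mean over $x$ and $\vartheta=f''(\bar I_1)/\{2\lambda^2f'(\bar I_1)\}$.

The linear part of $w$ is $2\tau b$, which has zero mean. The parts of degree two, three and four are
$$\begin{aligned}
w_2&=(c-a)^2+gb^2-\tau a^2,\qquad g=4-\tau+4\vartheta\tau^2,\\
w_3&=-b(a+c)^2+\tau b\,q_2,\\
w_4&=a^2c^2+b^2(a^2+b^2+c^2)+\vartheta\{(c-a)^2+4b^2\}^2+\tau q_4 .
\end{aligned} \tag{2.4}$$
Here $q_2$ is a linear combination of $a^2,ac,c^2,b^2$, and $q_4$ is a quartic form. Their coefficients are bounded for small $\tau$, which is all that we shall need.

## 3. Linear theory

For $\psi=H(z)\cos kx$, the quadratic part of (2.3) is $\frac12Q_k[H]$, where
$$Q_k[H]=\int_0^\infty\mu\{(H''+sH)^2+gsH'^2-\tau s^2H^2\}\,{\rm d}z,\qquad s=k^2. \tag{3.1}$$
The admissible functions are square-integrable together with their first two derivatives. The bifurcation stretch $\lambda(k)$ is the first value, as $\lambda$ decreases from unity, at which $Q_k$ ceases to be positive definite. Its greatest value $\lambda_0$ is the *critical stretch*, and the wavenumbers at which $\lambda_0$ is attained are *critical*.

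The Euler–Lagrange equation of (3.1) is equivalent to
$$H'=U,\qquad U'=\frac M\mu-sH,\qquad M'=F+gs\mu U,\qquad F'=-sM+\tau s^2\mu H. \tag{3.2}$$
All four variables are continuous at the interfaces, and $M=F=0$ at $z=0$. For a solution of (3.2), the integrand in (3.1) equals $(MU-FH)'$.

In the half-space, the decaying solutions satisfy $H''+\pi_1kH'+\pi_0k^2H=0$, where $\pi_0=\sqrt{1-\tau}$ and $\pi_1=\sqrt{g-2+2\pi_0}$. Hence, for $z>d$,
$$M=(1-\pi_0)k^2H-\pi_1kU,\qquad F=\pi_0\pi_1k^3H-(1-\pi_0)k^2U. \tag{3.3}$$
The coefficients are smooth at $\tau=0$, where $\pi_0=1$ and $\pi_1=2$.

We now specify the coating. Fix $n\ge2$, a small number $\varepsilon>0$, and $2n-1$ positive parameters
$$\boldsymbol a=(\beta_0,\beta_1,\dots,\beta_{n-1},\xi_1,\dots,\xi_{n-1}).$$
Going down from the surface, we place $n-1$ blocks, each made of a face above a core. A base layer follows, and counts as block $n$. The thicknesses and moduli are given below, where $e=\sqrt{3\beta_0}$.

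| Layer | Thickness $h$ | Modulus $\mu$ |
|---|---|---|
| face $i$, for $1\le i\le n-1$ | $\varepsilon^{i+1}$ | $\beta_i\varepsilon^{-3i-1}/(4\xi_i)$ |
| core $i$, for $1\le i\le n-1$ | $\varepsilon^{i}$ | $\beta_i\varepsilon^{-i}$ |
| base | $e\,\varepsilon^{n}$ | $\varepsilon^{-3n}/e$ |

There are $2n-1$ layers, and every modulus tends to infinity as $\varepsilon\to0$. We note that
$$\int_0^d\frac{{\rm d}z}{\mu}=O(\varepsilon^2),\qquad \int_{\rm base}\mu\,{\rm d}z=\varepsilon^{-2n},\qquad \int_{\text{other layers}}\mu\,{\rm d}z=O(\varepsilon^{2-2n}). \tag{3.4}$$
The load is scaled by writing $\tau=\varepsilon^{2n}p$. All estimates are uniform for $\boldsymbol a$ in a compact set and $p$ bounded, and $C$ denotes a constant independent of $\varepsilon$.

We first exclude very short and very long waves. Define
$$E_k[H]=\int_0^\infty\mu\{(H''+sH)^2+4sH'^2\}\,{\rm d}z,\qquad N_k[H]=\int_0^\infty\mu(sH'^2+s^2H^2)\,{\rm d}z .$$
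For small $\tau$ we have $|Q_k-E_k|\le2\tau N_k$. When the integrals are restricted to a homogeneous interval of length $h\le\infty$, they obey the Korn-type inequality
$$N_k\le C\max\{1,(kh)^{-2}\}\,E_k. \tag{3.5}$$
To prove it for $kh\le1$, take a non-negative bump function $\chi$ of unit integral, scaled to the interval, and put $\bar H=\int\chi H$. Then
$$s\bar H=\int\chi(H''+sH)+\int\chi'H'.$$
The Cauchy–Schwarz inequality gives $\mu hs^2\bar H^2\le C(kh)^{-2}E_k$, and Poincaré's inequality controls $H-\bar H$. For $kh>1$, divide the interval into pieces of length between $1/(2k)$ and $1/k$.

Every layer has thickness at least $\varepsilon^n/C$, so (3.5) yields
$$\tau N_k\le Cp(\varepsilon^{2n}+k^{-2})E_k\qquad\text{for all }k>0. \tag{3.6}$$
Applied to the half-space, (3.5) also gives $k^3H(d)^2\le CE_k$. In the coating, (3.4) and the Cauchy–Schwarz inequality give
$$|H(z)-H(d)|^2\le C\varepsilon^2k^{-2}E_k. \tag{3.7}$$
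Combining these bounds with (3.4), we obtain
$$\tau N_k\le Cp(\varepsilon^{2n}+k)E_k\qquad\text{for }k\le1. \tag{3.8}$$
Thus, given a bound on $p$, the form $Q_k$ is positive definite for all $k$ outside a compact subset of $(0,\infty)$ that does not depend on $\varepsilon$. From now on $k$ lies in a fixed compact set, chosen as large as needed.

Let $\mathcal V$ be the space of admissible functions that vanish at $z=d$. By (3.4), (3.5) and (3.7),
$$Q_k[V]=\{1+O(\varepsilon^2)\}E_k[V]\qquad\text{for }V\in\mathcal V. \tag{3.9}$$
Hence $Q_k$ has a unique minimizer $H_k$ subject to $H(d)=1$, and
$$Q_k[\alpha H_k+V]=\alpha^2k^4D(k,p)+Q_k[V]\qquad(V\in\mathcal V), \tag{3.10}$$
where $k^4D=Q_k[H_k]$. The minimizer satisfies (3.2) and all the auxiliary conditions, except that $F$ may jump at $z=d$. Therefore $k^4D=F(d^+)-F(d^-)$. The form $Q_k$ is positive definite precisely when $D>0$, and the bifurcation condition is $D=0$.

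To evaluate $D$, we put $U=\varepsilon^i\hat U$ and $M=\varepsilon^{-i}\hat M$ in block $i$. In each layer we use the normalized depth $\zeta\in[0,1]$, and denote its derivative by a dot. Equations (3.2) become
$$\begin{aligned}
\dot H&=h\varepsilon^i\hat U,&\dot{\hat U}&=\frac{h}{\mu\varepsilon^{2i}}\hat M-\frac{sh}{\varepsilon^{i}}H,\\
\dot{\hat M}&=h\varepsilon^iF+gs\mu h\varepsilon^{2i}\hat U,\qquad&\dot F&=-\frac{sh}{\varepsilon^{i}}\hat M+ps^2\mu h\varepsilon^{2n}H .
\end{aligned}$$
At the interface between blocks $i$ and $i+1$,
$$\hat U^{(i)}=\varepsilon\hat U^{(i+1)},\qquad \hat M^{(i+1)}=\varepsilon\hat M^{(i)}.$$
At $z=d$ we impose $H=1$ and the first of (3.3). The table shows that no negative power of $\varepsilon$ occurs in these equations. Solving in each layer by a matrix exponential, we obtain a square algebraic system whose coefficients are smooth in $(\varepsilon,k,p,\boldsymbol a)$, even at $\varepsilon=0$.

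At $\varepsilon=0$ we have $H\equiv1$, and the blocks decouple. Each block has $\hat M=0$ at its top. Blocks $1,\dots,n-1$ have $\hat U=0$ at their bottom, whereas the base has $\hat M=0$ there. The equations reduce to
$$\begin{array}{llll}
\text{face:}&\dot{\hat U}=0,&\dot{\hat M}=s\beta_i\hat U/\xi_i,&\dot F=0,\\
\text{core:}&\dot{\hat U}=\hat M/\beta_i-s,&\dot{\hat M}=0,&\dot F=-s\hat M,\\
\text{base:}&\dot{\hat U}=-se,&\dot{\hat M}=4s\hat U,&\dot F=-se\hat M+ps^2.
\end{array}$$
Their solution is unique. In core $i$, with $\theta=s/(s+\xi_i)$, it is
$$\hat U=s(1-\theta)(1-\zeta),\qquad \hat M=\beta_is\theta,\qquad F=F|_{\zeta=0}-\beta_is^2\theta\zeta. \tag{3.11}$$
In the base, $\hat U=se(\frac12-\zeta)$ and $\hat M=2s^2e\zeta(1-\zeta)$, so $F$ increases across it by $ps^2-\beta_0s^3$. Also $F(d^+)=2k^3$ by (3.3).

Since the algebraic system is invertible at $\varepsilon=0$, its solution is smooth there. Consequently
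$$D(k,p)=P(k)-p+O(\varepsilon),\qquad P(k)=\frac2k+\beta_0k^2+\sum_{i=1}^{n-1}\frac{\beta_ik^2}{k^2+\xi_i}, \tag{3.12}$$
and the remainder may be differentiated with respect to $k$, $p$ and $\boldsymbol a$. The equation $D=0$ has a unique root $p=P_\varepsilon(k)$, which is smooth in all variables and reduces to $P(k)$ at $\varepsilon=0$. The bifurcation curve is $\lambda(k)^4=1-\varepsilon^{2n}P_\varepsilon(k)$, so stretch maxima are minima of $P_\varepsilon$.

Next, let $0<k_1<\dots<k_n$ be given. We seek parameters for which $P$ is smallest exactly at these points. Put $k_0=2\sum_{j=1}^nk_j$, and split the polynomial
$$R(k)=(k+k_0)\prod_{j=1}^n(k-k_j)^2=R_{\rm e}(k^2)+kR_{\rm o}(k^2)$$
into its even and odd parts. The polynomial $R_{\rm o}$ is monic of degree $n$. The choice of $k_0$ removes the term in $k^{2n}$, so $R_{\rm e}$ has degree at most $n-1$.

For $u\ge0$ we have $R({\rm i}u)=|R|\,{\rm e}^{-{\rm i}\varphi(u)}$, where
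$$\varphi(u)=2\sum_{j=1}^n\arctan\frac u{k_j}-\arctan\frac u{k_0}.$$
It follows that
$$R_{\rm e}(-u^2)=|R|\cos\varphi,\qquad uR_{\rm o}(-u^2)=-|R|\sin\varphi. \tag{3.13}$$
Since $\varphi(0)=0$ and $\varphi(\infty)=(n-\frac12)\pi$, there are numbers $\xi_i>0$ such that
$$\varphi(\sqrt{\xi_i})=(i-\tfrac12)\pi,\qquad i=1,\dots,n-1. \tag{3.14}$$
These give $n-1$ distinct zeros $-\xi_i$ of $R_{\rm e}$. They are therefore all of its zeros, and they are simple. In particular each equation in (3.14) has only one root, and $\varphi'>0$ there. Moreover $R_{\rm e}(s)>0$ for $s\ge0$, because $R_{\rm e}(0)>0$.

Differentiating the first of (3.13) shows that $2R_{\rm o}/R_{\rm e}$ has residue $-4/\varphi'(\sqrt{\xi_i})$ at $s=-\xi_i$. We accordingly choose the positive numbers
$$\beta_i=\frac4{\xi_i\varphi'(\sqrt{\xi_i})},\qquad \beta_0=\frac{2\prod_i\xi_i}{k_0\prod_jk_j^2},\qquad p_*=\sum_{j=1}^n\frac4{k_j}-\frac2{k_0}. \tag{3.15}$$
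The partial fraction expansion of $2R_{\rm o}/R_{\rm e}$ then gives the identity
$$P(k)-p_*=\frac{2(k+k_0)\prod_{j=1}^n(k-k_j)^2}{k\,R_{\rm e}(k^2)}. \tag{3.16}$$
Thus $P$ attains its least value exactly at $k_1,\dots,k_n$, with $P''(k_j)>0$. We denote this parameter set by $\boldsymbol a_*$. For later use, we observe that $\varphi(k_1)>\pi/2$ because $k_0>k_2$, and so
$$\xi_1<k_1^2. \tag{3.17}$$

It remains to pass to positive $\varepsilon$. Choose short disjoint intervals $K_j$ around the $k_j$, such that $k\in K_j$ implies $2k\notin K_j$. By (3.6), (3.8), (3.12) and (3.16), there is a $\delta>0$ with the following two properties for $\boldsymbol a$ near $\boldsymbol a_*$ and small $\varepsilon$.

- In $K_j$, the function $P_\varepsilon$ has exactly one stationary point $\kappa_j$. It is a non-degenerate minimum, with value $p_j<p_*+\delta$.
- For $k$ outside these intervals, $Q_k$ is positive definite whenever $0\le p\le p_*+2\delta$.

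Consider the smooth map
$$\boldsymbol a\mapsto(\kappa_1,\dots,\kappa_n,\;p_2-p_1,\dots,p_n-p_{n-1}). \tag{3.18}$$
We claim that its Jacobian is invertible at $\boldsymbol a=\boldsymbol a_*$, $\varepsilon=0$. Let a tilde denote the first variation along a null vector. Since $\tilde\kappa_j=-\tilde P'(k_j)/P''(k_j)$ and $\tilde p_j=\tilde P(k_j)$, the function
$$\tilde P-\tilde p_1=\tilde\beta_0s-\tilde p_1+\sum_i\left\{\frac{\tilde\beta_is}{s+\xi_i}-\frac{\beta_i\tilde\xi_is}{(s+\xi_i)^2}\right\}$$
has $n$ double zeros. Its numerator has degree at most $2n-1$, so it vanishes identically. The double poles give $\tilde\xi_i=0$, the simple poles give $\tilde\beta_i=0$, and then $\tilde\beta_0=0$. This proves the claim.

By the implicit function theorem, the right-hand side of (3.18) can be given any value near $(k_1,\dots,k_n,0,\dots,0)$, for all small $\varepsilon$. We have therefore established our first result.

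**Result 1.** *Let $n\ge2$ and $0<k_1<\dots<k_n$. For every sufficiently small $\varepsilon$ there is a coating with $2n-1$ layers whose critical wavenumbers are exactly $k_1,\dots,k_n$, each being a non-degenerate stretch maximum. Its parameters are given by (3.14) and (3.15) up to corrections of order $\varepsilon$, and*
$$1-\lambda_0=\tfrac14p_*\varepsilon^{2n}\{1+O(\varepsilon)\}.$$

As $\lambda_0$ is continuous in $\varepsilon$, the critical strain can also be given any sufficiently small value.

For example, $k_1=1$ and $k_2=2$ give $\xi_1=4/11$, $\beta_1=600/121$, $\beta_0=1/33$ and $p_*=17/3$. To leading order, the three layers have
$$(h,\mu)=\left(\varepsilon^2,\ \frac{75}{22\,\varepsilon^4}\right),\qquad\left(\varepsilon,\ \frac{600}{121\,\varepsilon}\right),\qquad\left(\frac{\varepsilon^2}{\sqrt{11}},\ \frac{\sqrt{11}}{\varepsilon^6}\right). \tag{3.19}$$

Result 1 is best possible in two respects. Consider any coating of $N$ neo-Hookean layers, and a stretch between Biot's value and unity. In the variables $H,U/k,M/k^2,F/k^3$ and $kz$, the system (3.2) is independent of $k$ and has exponents $\pm1$, $\pm\lambda^2$. The bifurcation determinant is therefore a finite sum of real exponentials in $k$. At $k=0$ it reduces to Biot's determinant, which is non-zero. It thus has finitely many real zeros, so only finite sets of wavenumbers can be critical.

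Furthermore, each zero is a simple zero of some $k$-derivative of the determinant. Locally it is then a smooth function of $2N+1$ quantities, namely the thicknesses, the moduli and $\lambda$. The attainable $n$-tuples lie in countably many smooth images of open subsets of $\mathbb R^{2N+1}$, and so have measure zero if $n>2N+1$. Almost every choice of $n$ wavenumbers therefore needs at least $(n-1)/2$ layers.

## 4. Post-buckling analysis

We first derive the amplitude equation, then evaluate its nonlinear coefficient for the coatings of Section 3, and finally use the result to control the type of bifurcation.

### 4.1. The amplitude equation

Let $k$ be a critical wavenumber, $p_{\rm cr}=P_\varepsilon(k)$ the critical load, and $H=H_k$ the mode. We suppose that the second harmonic is not critical, so that
$$\Delta=P_\varepsilon(2k)-P_\varepsilon(k)>0.$$
We expand
$$\psi=AH(z)\cos kx+A^2V(z)\sin2kx+\cdots,\qquad p-p_{\rm cr}=O(A^2).$$
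No other second-order field is forced. Indeed, for the leading term $a$ and $c$ are multiples of $\cos kx$, while $b$ is a multiple of $\sin kx$. It follows from (2.4) that $w_3$ couples this term neither to the mean field nor to $\cos2kx$. Third-order fields do not affect the energy at order $A^4$, because $H$ is a null vector of $Q_k$.

Substituting into (2.3) and minimizing over $V$, we obtain the reduced energy $\frac12k^4D\,A^2+c_1A^4$, where
$$c_1=I+\min_V\left\{\ell[V]+\tfrac12Q_{2k}[V]\right\},\qquad I=\int_0^\infty\mu\langle w_4\rangle\,{\rm d}z. \tag{4.1}$$
Here $w_4$ is evaluated on $H\cos kx$, and $\ell[V]$ is the part of $\int\mu\langle w_3\rangle\,{\rm d}z$ that is linear in $V$. With $\Lambda=H''-k^2H$,
$$\ell[V]=\frac k2\int_0^\infty\mu\Lambda\{H'(V''-4k^2V)-\Lambda V'\}\,{\rm d}z+\ell_\tau[V]. \tag{4.2}$$
The last term comes from $\tau bq_2$. Writing $[H]=|H|+|H'|+|H''|$, we have
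$$|\ell_\tau[V]|\le C\tau\int_0^\infty\mu\{|V'|[H]^2+|H'|[H][V]\}\,{\rm d}z. \tag{4.3}$$

The change of wavenumber caused by the extra compression has no effect at this order, since $\partial_kD=0$ at a critical wavenumber. The amplitude equation is thus
$$k^4\,\partial_pD\;(p-p_{\rm cr})A+4c_1A^3=0,\qquad \partial_pD=-1+O(\varepsilon). \tag{4.4}$$
The bifurcation is super-critical if $c_1>0$ and sub-critical if $c_1<0$. This sign gives the direction of the bifurcating branch, and so agrees with the sign of $c_1$ in Cai and Fu (1999) and Zhou et al. (2021). If several wavenumbers are critical, $c_1$ refers to each mode separately.

Let $G=H_{2k}$, evaluated at $p=p_{\rm cr}$, and put $T=\ell[G]$. By (3.10) the minimization in (4.1) splits into two parts:
$$c_1=I+\min_{V\in\mathcal V}\left\{\ell[V]+\tfrac12Q_{2k}[V]\right\}-\frac{T^2}{32k^4D(2k,p_{\rm cr})}. \tag{4.5}$$
Moreover, (3.12) and the mean value theorem give $D(2k,p_{\rm cr})=\Delta\{1+O(\varepsilon)\}$.

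### 4.2. Evaluation of the nonlinear coefficient

The scaled solution of Section 3 is bounded. In the coating we therefore have $H=1+O(\varepsilon^2)$, and $H''$ and $F$ are bounded. In block $i$ we have $H'=O(\varepsilon^i)$ and $M=O(\varepsilon^{-i})$. It follows that
$$\int_0^d\mu H'^2\,{\rm d}z=O(1),\qquad\int_0^d\mu|H'|\,{\rm d}z=O(\varepsilon^{-n}). \tag{4.6}$$
In the base, $H''=-k^2+O(\varepsilon^2)$. In the half-space, with $\bar z=z-d$,
$$H=(1+k\bar z){\rm e}^{-k\bar z}+O(\varepsilon^n{\rm e}^{-k\bar z/2}), \tag{4.7}$$
and this expression may be differentiated. The same statements hold for $G$, with $k$ replaced by $2k$.

We take the three terms of (4.5) in turn. In the base $\langle w_4\rangle=\frac38k^8+O(\varepsilon^2)$, and elsewhere $w_4$ is bounded and decays with depth. Hence (3.4) gives
$$I=\tfrac38k^8\varepsilon^{-2n}\{1+O(\varepsilon^2)\}. \tag{4.8}$$

For the second term, let $V\in\mathcal V$ and write $\|V\|^2=E_{2k}[V]$. Then
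$$\ell[V]=-2k^5\int_{\rm base}\mu V'\,{\rm d}z+O(\varepsilon^{1-n})\|V\|. \tag{4.9}$$
This follows from (4.2) by the Cauchy–Schwarz inequality, as we now check.

- The term $-\Lambda^2V'$ gives the displayed integral, since $\Lambda^2=4k^4+O(\varepsilon^2)$ in the base. The other layers contribute $O(\varepsilon^{1-n})\|V\|$ by (3.4).
- In the term containing $H'$, write $V''-4k^2V=(V''+4k^2V)-8k^2V$. By (4.6) the first part contributes $O(1)\|V\|$. The second contributes $O(\varepsilon^{1-n})\|V\|$, because $|V|\le C\varepsilon\|V\|$ in the coating by (3.7).
- The half-space contributes $O(1)\|V\|$ by (3.5), and $\ell_\tau[V]=O(\varepsilon)\|V\|$ by (4.3).

Since $\|V\|^2\ge16k^2\int\mu V'^2\,{\rm d}z$, equation (4.9) implies
$$|\ell[V]|\le\{\tfrac12k^4+O(\varepsilon)\}\varepsilon^{-n}\|V\|.$$
Together with (3.9), this gives the lower bound in
$$\min_{V\in\mathcal V}\left\{\ell[V]+\tfrac12Q_{2k}[V]\right\}=-\tfrac18k^8\varepsilon^{-2n}\{1+O(\varepsilon)\}. \tag{4.10}$$
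The upper bound follows on taking $V=k^3\bar z/8$ in the coating and $V=k^3\bar z\,{\rm e}^{-\bar z}/8$ in the half-space.

The third term needs more care, because the largest contributions to $T$ cancel. By (4.3) and (4.6), $\ell_\tau[G]=O(\varepsilon^n)$. The half-space also contributes $O(\varepsilon^n)$. Indeed, for the leading terms in (4.7), both $H'(G''-4k^2G)$ and $\Lambda G'$ equal $8k^4\bar z\,{\rm e}^{-3k\bar z}$.

Let $M_1,F_1$ belong to $H$ and $M_2,F_2$ to $G$. In the coating, $\Lambda=M_1/\mu-2sH$ and $G''-4sG=M_2/\mu-8sG$. The integrand in (4.2) becomes
$$16s^2\mu HGH'-4s^2\mu H^2G'-8sM_1GH'+4sM_1HG'-2sM_2HH'+\frac{M_1M_2H'-M_1^2G'}{\mu}.$$
In the first two terms we use (3.2) to replace $4s\mu H'$ by $M_1'-F_1$ and $16s\mu G'$ by $M_2'-F_2$. Since $g=4+O(\tau)$, the integrated error is $O(\varepsilon^n)$ by (4.6).

We then integrate by parts. The boundary terms are $O(\varepsilon^n)$, because $M=0$ at $z=0$ and $M=O(\varepsilon^n)$ at $z=d$ by (3.3). The result is
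$$\frac{2T}k=\int_0^d\left\{-12sM_1GH'-\frac{3s}2M_2HH'-4sHGF_1+\frac s4H^2F_2+\frac{M_1M_2H'-M_1^2G'}\mu\right\}{\rm d}z+O(\varepsilon^n). \tag{4.11}$$
This integrand is bounded uniformly in $\varepsilon$. The first core has thickness $\varepsilon$, while all the other layers together have thickness $O(\varepsilon^2)$. Only the first core therefore matters at leading order.

In that core we use (3.11) with $F|_{\zeta=0}=0$, replacing $s$ by $4s$ for $G$. Put
$$\theta_1=\frac{k^2}{k^2+\xi_1},\qquad\theta_2=\frac{4k^2}{4k^2+\xi_1}.$$
The five terms of (4.11) contribute $\varepsilon\beta_1s^3$ times, respectively,
$$-6\theta_1(1-\theta_1),\qquad-3\theta_2(1-\theta_1),\qquad2\theta_1,\qquad-2\theta_2,\qquad2\theta_1(\theta_2-\theta_1).$$
Their sum factorizes, and we find
$$T=-\tfrac12\varepsilon\beta_1k^7\Theta+O(\varepsilon^2),\qquad\Theta=(1-\theta_1)(4\theta_1+5\theta_2)>0. \tag{4.12}$$
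In particular, the coupling to the second harmonic does not vanish when $\varepsilon$ is small.

On substituting (4.8), (4.10) and (4.12) into (4.5), we arrive at
$$c_1=\frac{k^8}{4\varepsilon^{2n}}\left\{1+O(\varepsilon)-\{1+O(\varepsilon)\}\frac{\Delta_*}{\Delta}\right\},\qquad\Delta_*=\frac{\beta_1^2k^2\Theta^2}{32}\,\varepsilon^{2n+2}. \tag{4.13}$$
The error terms are uniform in $\Delta$, however small it is. To leading order, the bifurcation is super-critical for $\Delta>\Delta_*$ and sub-critical for $0<\Delta<\Delta_*$. For the mode $k=1$ of the coating (3.19), $\Delta_*=3362\,\varepsilon^6/1089$.

As a check, when $\Delta\gg\Delta_*$ equations (4.4) and (4.13) give $k^4A^2\sim4(\lambda_0-\lambda)$. Since the deflection has amplitude $kA$, this is the familiar law for a stiff film (Huang et al., 2005).

### 4.3. Prescribed types and repeated transitions

Let $k_1,\dots,k_n$ be given, with no two in the ratio $1:2$, and let $J$ be any subset of $\{1,\dots,n\}$. Adjoin the numbers $2k_j$, $j\in J$, to obtain $m=n+|J|$ distinct wavenumbers. We apply the construction of Section 3 to this enlarged set, with $m$ in place of $n$.

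By the invertibility of (3.18), we can place the minima of $P_\varepsilon$ exactly at these wavenumbers. We can also make its values equal at the original points, and larger by $\varepsilon^{2m+3}$ at the adjoined points. The critical wavenumbers are then exactly $k_1,\dots,k_n$.

For $j\in J$ we have $\Delta=\varepsilon^{2m+3}\ll\Delta_*$, so $c_1<0$ by (4.13). For $j\notin J$, the number $2k_j$ is not in the enlarged set. Then $\Delta$ has a positive limit by (3.16), and $c_1>0$. This proves the following.

**Result 2.** *Let $k_1,\dots,k_n$ be distinct wavenumbers, no two in the ratio $1:2$. Let $J\subset\{1,\dots,n\}$ and $m=n+|J|\ge2$. There is a coating with $2m-1$ layers whose critical wavenumbers are exactly $k_1,\dots,k_n$, and for which mode $j$ is sub-critical if $j\in J$ and super-critical otherwise. All layers can be taken arbitrarily stiffer than the half-space.*

By (3.18) and continuity, an arbitrarily small change of $\boldsymbol a$ makes any chosen mode the only critical one, without altering its type. The case $n=1$, $J=\{1\}$ shows that three layers can buckle sub-critically, at a unique critical wavenumber, even when all of them are arbitrarily stiff.

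Finally, we vary only the modulus of the top layer. Take $k_j=2^{j-1}$ for $j=1,\dots,n$. Multiplying the top modulus by $\nu$ replaces $\xi_1$ by $\xi_1/\nu$, so $\kappa_j$ and $p_j$ become functions of $\nu$. At $\boldsymbol a=\boldsymbol a_*$, $\varepsilon=0$ and $\nu=1$,
$$\frac{\partial p_j}{\partial\nu}=\frac{\beta_1\xi_1k_j^2}{(k_j^2+\xi_1)^2}.$$
By (3.17) this decreases strictly with $j$. Hence, near that point,
$$\frac{\partial}{\partial\nu}(p_{j+1}-p_j)\le-\frac1C,\qquad j=1,\dots,n-1. \tag{4.14}$$

For a small $\eta>0$, put $\nu_j=1+j\eta$, $j=0,\dots,n$. We impose on $\boldsymbol a$ the $2n-1$ conditions
$$\kappa_1(\nu_0)=1,\qquad\kappa_{j+1}(\nu_j)=2\kappa_j(\nu_j),\qquad p_{j+1}(\nu_j)=p_j(\nu_j)\qquad(1\le j\le n-1). \tag{4.15}$$
At $\eta=\varepsilon=0$ they are satisfied by $\boldsymbol a_*$. Their Jacobian there is that of (3.18), multiplied by an invertible matrix. They can therefore be solved for all small $\eta$ and $\varepsilon$.

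Suppose that $\nu_{j-1}<\nu<\nu_j$. By (4.14) and (4.15), $p_{i+1}<p_i$ for $i<j$ and $p_{i+1}>p_i$ for $i\ge j$. Thus $\kappa_j$ is the only critical wavenumber throughout this interval.

At the midpoint of the interval, $2\kappa_j$ lies either in some $K_i$ with $i\ne j$, or outside all the $K_i$. In both cases $\Delta\ge\min(\delta,\eta/C)$. Fixing $\eta$ and then taking $\varepsilon$ small, we conclude from (4.13) that $c_1>0$ at all $n$ midpoints.

On the other hand, let $\nu$ increase to $\nu_j$ with $j<n$. Then (4.15) gives $\Delta\to0$ through positive values, and so $c_1\to-\infty$. We have thus proved our last result.

**Result 3.** *For every $n\ge2$ there is a coating with $2n-1$ layers, all arbitrarily stiffer than the half-space, with the following property. As the modulus of the top layer increases through a certain interval, the critical mode switches $n-1$ times, and its wavenumber doubles exactly at each switch. Each of the $n$ successive modes is super-critical in the middle of its range, and the bifurcation is sub-critical immediately before each switch. The type therefore changes at least $2n-2$ times.*

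## 5. Conclusion

We have shown that the buckling behaviour of a coated half-space can be prescribed in advance. Any finite set of wavenumbers can be made critical, using a number of layers that grows linearly with the size of the set. When no two of them are in the ratio $1:2$, the type of each mode can be chosen freely. The multiple maxima, mode switches and changes of type that Zhou et al. (2021) computed for two layers occur in unbounded numbers in multilayers, for every strain-energy function of the form considered here.

The mechanism behind the changes of type is displayed by (4.13). Stretching of the base layer makes a large positive contribution to $c_1$, as it does for a single stiff film. This contribution is overcome when the second harmonic is nearly critical. Large stiffness makes the sub-critical range narrow, but does not remove it.

The construction has some limitations. It requires widely separated moduli, and we have not estimated how small $\varepsilon$ must be. The sub-critical ranges have width of order $\varepsilon^{2n+2}$ in $\Delta$. The coefficient $c_1$ describes only the initial direction of a single-mode branch, so mixed-mode states and secondary bifurcations need a separate analysis. For neo-Hookean materials, the least number of layers needed for generic wavenumbers is only known to lie between $(n-1)/2$ and $2n-1$.

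Two questions about double layers remain open. We have not determined whether two layers can produce four stretch maxima. Nor have we determined whether their mode-switching curves contain a point at which the wavenumbers are in the ratio $1:2$. If they do, and the coupling $T$ is non-zero there, then (4.1) shows that a sub-critical region adjoins that point.

## References

Allen, H. G. (1969). *Analysis and Design of Structural Sandwich Panels*. Pergamon.

Ben Amar, M., & Ciarletta, P. (2010). Swelling instability of surface-attached gels as a model of soft tissue growth under geometric constraints. *J. Mech. Phys. Solids*, 58, 935–954.

Biot, M. A. (1963). Surface instability of rubber in compression. *Appl. Sci. Res. A*, 12, 168–182.

Bowden, N., Brittain, S., Evans, A. G., Hutchinson, J. W., & Whitesides, G. M. (1998). Spontaneous formation of ordered structures in thin films of metals supported on an elastomeric polymer. *Nature*, 393, 146–149.

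Cai, Z. X., & Fu, Y. B. (1999). On the imperfection sensitivity of a coated elastic half-space. *Proc. R. Soc. Lond. A*, 455, 3285–3309.

Deng, S., Ye, H., Wang, Y., Chen, L., Goriely, A., Fu, Y., Chen, W., Lü, C., Destrade, M., Li, K., & Du, Y. (2026). A higher-order Stroh framework for weakly nonlinear post-bifurcation analysis. arXiv:2610.14869.

Fu, Y. B. (1995). Resonant-triad instability of a pre-stressed incompressible elastic plate. *J. Elast.*, 41, 13–37.

Fu, Y. B., & Ciarletta, P. (2015). Buckling of a coated elastic half-space when the coating and substrate have similar material properties. *Proc. R. Soc. A*, 471, 20140979.

Huang, Z. Y., Hong, W., & Suo, Z. (2005). Nonlinear analyses of wrinkles in a film bonded to a compliant substrate. *J. Mech. Phys. Solids*, 53, 2101–2118.

Hunt, G. W., da Silva, L. S., & Manzocchi, G. M. E. (1988). Interactive buckling in sandwich structures. *Proc. R. Soc. Lond. A*, 417, 155–177.

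Ingerman, D., Druskin, V., & Knizhnerman, L. (2000). Optimal finite difference grids and rational approximations of the square root. I. Elliptic problems. *Comm. Pure Appl. Math.*, 53, 1039–1066.

Jia, F., Cao, Y. P., Liu, T. S., Jiang, Y., Feng, X. Q., & Yu, S. W. (2012). Wrinkling of a bilayer resting on a soft substrate under in-plane compression. *Phil. Mag.*, 92, 1554–1568.

Koiter, W. T. (1945). *On the Stability of Elastic Equilibrium*. Doctoral thesis, Delft.

Lee, D., Triantafyllidis, N., Barber, J. R., & Thouless, M. D. (2008). Surface instability of an elastic half space with material properties varying with depth. *J. Mech. Phys. Solids*, 56, 858–868.

Lejeune, E., Javili, A., & Linder, C. (2016). Understanding geometric instabilities in thin films via a multi-layer model. *Soft Matter*, 12, 806–816.

Liu, R.-C., Liu, Y., & Goriely, A. (2024). Surface wrinkling of a film coated to a graded substrate. *J. Mech. Phys. Solids*; arXiv:2312.10162.

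Newman, D. J. (1964). Rational approximation to $|x|$. *Michigan Math. J.*, 11, 11–14.

Shen, J., Fu, Y., Pirrera, A., & Groh, R. M. J. (2024). Wrinkling of differentially growing bilayers with similar film and substrate moduli. arXiv:2405.11989.

Stafford, C. M., et al. (2004). A buckling-based metrology for measuring the elastic moduli of polymeric thin films. *Nat. Mater.*, 3, 545–550.

Zhou, M., Cai, Z., & Fu, Y. (2021). Buckling and post-buckling of a compressed elastic half-space coated by double layers. arXiv:2103.17234. Published as: Post-buckling of an elastic half-space coated by double layers, *Math. Mech. Solids*, doi:10.1177/10812865211010886.
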